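\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tube}{\mathrm{Tube}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\title{Instance-Optimal Lipschitz Integration Is Possible\\ in the Plane and Impossible in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic algorithms that integrate a $1$-Lipschitz function $f$ over $[0,1]^d$ from point evaluations and certify their error. The benchmark is $\OPT(f,\e)$, the number of evaluations needed by the best algorithm tailored to $f$. Baran, Demaine and Katz (2008) proved that for $d=1$ a single algorithm comes within a logarithmic factor of this benchmark on every $f$. They asked whether good adaptive algorithms exist in higher dimensions. We show that the answer is yes for $d=2$ and no for every $d\ge3$. Our algorithm uses $O(\OPT\log(1/\e))$ evaluations in the plane and $O(\OPT^2\log(1/\e))$ in any fixed dimension. For $d\ge3$, every algorithm loses a factor of at least $\e^{-(d-2)/(2d-2)}$ on some function, up to logarithms. The analysis carries over to integration the method of Bachoc, Cesari and Gerchinovitz for certified optimization: it expresses the cost as an integral and compares this integral, layer by layer, with the best certificate for the same function.
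\end{abstract}

\section{Introduction}

Adaptive quadrature places each evaluation in light of the previous ones. Worst-case analysis cannot explain its appeal: on the class of Lipschitz functions, a fixed grid is optimal up to constants. Some functions are nevertheless much easier than others. If $f$ grows at the maximal allowed rate between two samples, as a distance function does, then these samples determine $f$ on the segment joining them. We ask whether one algorithm, which does not know $f$, can exploit all such opportunities.

\subsection{Setting: Lipschitz Integration with Error Certificates}

\paragraph{Lipschitz assumption.} Let $\X=[0,1]^d$ with $d\ge2$. The unknown function $f\colon\X\to\R$ is $1$-Lipschitz for the Euclidean norm $|\cdot|$. Any other known Lipschitz constant reduces to this case by scaling.

\paragraph{Protocol.} A \emph{certified algorithm} $A$ evaluates $f$ at points chosen deterministically from the earlier answers. After each evaluation it outputs an interval, which must contain $\int_\X g$ for every $1$-Lipschitz $g$ consistent with the answers. Its \emph{sample complexity} $\sigma(A,f,\e)$ is the number of evaluations after which this interval first has length at most $\e$.

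\paragraph{Benchmark.} The largest and smallest $1$-Lipschitz functions that agree with $f$ on a finite set $P$ are
\[
U_P(x)=\min_{p\in P}\{f(p)+|x-p|\},\qquad L_P(x)=\max_{q\in P}\{f(q)-|x-q|\}.
\]
The shortest valid interval is therefore $[\int L_P,\int U_P]$. We write
\[
\gap_P=U_P-L_P,\qquad \err(P)=\int_\X\gap_P,\qquad \OPT(f,\e)=\min\{|P|:\err(P)\le\e\}.
\]
Thus $\OPT(f,\e)=\min_A\sigma(A,f,\e)$, where the minimizing algorithm may depend on $f$. This is the quantity DOPT of \cite{BDK}, for additive error $\e/2$.

\subsection{Main Contributions and Outline of the Paper}

Baran, Demaine and Katz \cite{BDK} left open whether good adaptive algorithms exist for integration in two or more variables. We settle this question for deterministic algorithms, in every dimension. The formal statements are Theorems~\ref{t:upper} and~\ref{t:lower}.

\begin{theorem*}[Informal statement]
There is a certified algorithm whose sample complexity on every $f$ is at most a constant times
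\[
\OPT(f,\e)\log(1/\e)\quad\text{if }d=2,\qquad\qquad \OPT(f,\e)^2\log(1/\e)\quad\text{if }d\ge3 .
\]
If $d\ge3$, every certified algorithm exceeds $\OPT(f,\e)$ on some $f$ by a factor of at least $\e^{-(d-2)/(2d-2)}$, up to logarithms. For $d=3$ it needs $\OPT(f,\e)^{3/2}$ evaluations on that function, up to logarithms.
\end{theorem*}

\paragraph{Contributions by section.}
\begin{itemize}
\item Section~\ref{s:alg} defines an integral $S(f,\e)$, which counts the thin tubes along which $f$ has slope nearly $1$. It gives an algorithm that uses $O(S(f,\e))$ evaluations.
\item Section~\ref{s:char} compares $S$ with $\OPT$. In each layer of the integral, a pair of samples accounts for a bounded number of tubes. For $d=2$ the relevant pairs form a planar graph, so they are only linearly many.
\item Section~\ref{s:opt} derives the upper bounds and proves the impossibility result. It uses a function with an exceptionally small certificate, built on an Apollonian packing, and hides the essential points of that certificate.
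\end{itemize}
The Supplementary Material contains the cited geometric results and the remaining proofs.

\subsection{Related Works}

\paragraph{Lipschitz integration.} The worst-case complexity is of order $\e^{-d}$, and adaptivity does not reduce it \cite{Bak,Suk}; see \cite{Nov} for a survey. For $d=1$, the paper \cite{BDK} gives a deterministic algorithm with $O(\OPT\log(1/(\e\,\OPT)))$ evaluations and proves this optimal. It also treats randomized algorithms. Univariate monotone functions are studied in a similar spirit in \cite{GGM}. For $d\ge2$ we know of no earlier comparison of an algorithm with $\OPT$.

\paragraph{Certified optimization.} Our method comes from Bachoc, Cesari and Gerchinovitz \cite{BCG}. They characterize the cost of certifying a maximum by the integral $\int\mathrm dx/(\max f-f(x)+\e)^d$. They split this integral into dyadic layers, match each layer with a packing, and obtain lower bounds from local perturbations that the samples cannot detect. We use all three steps.

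Their lower bound needs the Lipschitz constant of $f$ to be strictly below the known bound, and Zhao \cite{Zhao} determines how it degrades as this margin vanishes. For integration, a fixed margin forces $\OPT$ to be of order $\e^{-d}$. The interesting instances are thus those with no margin. There, balls must be replaced by tubes of unknown length and direction, and one sample may serve many tubes.

\paragraph{Geometric ingredients.} Segments along which a $1$-Lipschitz function has slope $1$ are the transport rays of optimal transport. Lemma~\ref{l:local} is a quantitative form of the known regularity along such rays \cite{EG,CFM}. The function in Section~\ref{s:opt} is assembled from the classical focal conics of Dupin cyclides \cite{Max}. Moving them by Lorentz transformations is a standard device of Laguerre geometry.

\subsection{Recurring Notation}

The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and the constants $c,C>0$ depend only on $d$ unless stated otherwise. We write $[a,b]$ for a segment and $\Pi$ for the Euclidean projection onto $\X$. The \emph{defect} from $a$ to $b$ is
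\[
\rho(a,b)=|b-a|-\bigl(f(b)-f(a)\bigr)\in[0,2|b-a|].
\]
It satisfies $\rho(a,b)\le\rho(a,x)+\rho(x,b)$, with equality when $x\in[a,b]$. Moreover,
\begin{gather}
\gap_P(x)=\min_{p\in P}\rho(p,x)+\min_{q\in P}\rho(x,q),\label{e:gap}\\
\rho(a,x)+\rho(x,b)=|a-x|+|x-b|-f(b)+f(a)\ge|a-x|+|x-b|-|a-b|.\label{e:excess}
\end{gather}

\section{Warmup: Covering by Tubes Has Sample Complexity $S(f,\e)$}\label{s:alg}

For a \emph{width} $w\in(0,1/2]$, define
\begin{equation}\label{e:Gamma}
\Gamma_w(x)=\inf_{a,b\in\X\setminus\{x\}}\Bigl\{\rho(a,x)+\rho(x,b)+\frac{w^2}{\min(|a-x|,|b-x|)}\Bigr\},
\end{equation}
and set $\ell_w(x)=w^2/\Gamma_w(x)$ and $E(w)=\int_\X\Gamma_w$. Roughly, $\ell_w(x)$ is the largest $\ell$ such that $f$ rises through $x$, over length $\ell$ on each side, with defect $w^2/\ell$. The function $\Gamma_w$ plays the role that $\max f-f+\e$ plays in \cite{BCG}. It is upper semicontinuous, hence measurable.

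Taking $a=b$ at distance $w$ from $x$ gives $\Gamma_w\le3w$. So for $w\le w'$,
\begin{equation}\label{e:mono}
\frac{w^2}{\sqrt d}\le\Gamma_w\le3w,\qquad \Gamma_w+\frac{w'^2-w^2}{\sqrt d}\le\Gamma_{w'}\le\Bigl(\frac{w'}{w}\Bigr)^2\Gamma_w .
\end{equation}
For $\e\le1/(4\sqrt d)$ there is therefore a unique $w_\e$ with $E(w_\e)=\e$, and $\e/3\le w_\e\lesssim\sqrt\e$. We define
\[
S(f,\e)=\frac{\e}{w_\e^{d+1}}=\int_\X\frac{\mathrm dx}{w_\e^{d-1}\,\ell_{w_\e}(x)} .
\]
The denominator is, up to a constant, the volume of a tube of width $w_\e$ and length $\ell_{w_\e}(x)$. We always have $\e^{-(d-1)/2}\lesssim S\lesssim\e^{-d}$. Constant functions attain the upper end, and $f(x)=x_1$ attains the lower end up to logarithms.

The direction of a tube can be found with $d+1$ evaluations. Let $v(x)$ have coordinates $\pm(f(x\pm we_i)-f(x))/w$, each sign being chosen so that $x\pm we_i\in\X$.

\begin{lemma}\label{l:local}
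Fix $w$. Each $x\in\X$ has a unit vector $u=u(x)$ with the following properties, where $\ell=\ell_w(x)$. First, $\dist(x+tu,\X)\le w$ for $|t|\le\ell/4$. Second, for $\kappa\ge1$ let
\[
N_\kappa(x)=\bigl\{y\in\X:\dist\bigl(y,[x-\tfrac{\ell}{32}u,\,x+\tfrac{\ell}{32}u]\bigr)\le\kappa w\bigr\}.
\]
Then for all $y\in N_\kappa(x)$, with constants depending on $d$ and $\kappa$:
\begin{itemize}
\item[(a)] if $\ell/16\le s\le\ell/8$ and $a,b\in\X$ are within $\kappa w$ of $x-su$ and $x+su$ respectively, then $\rho(a,y)+\rho(y,b)\lesssim\Gamma_w(x)$;
\item[(b)] $|v(y)-u|\lesssim w/\ell$;
\item[(c)] $\ell_w(y)\asymp\ell$.
\end{itemize}
\end{lemma}

\paragraph{Algorithm $\Tube$.} The algorithm has a constant $C_*$ that depends only on $d$. It runs stages $w=1/2,1/4,\dots$ and outputs $[\int L_P,\int U_P]$ after each evaluation, where $P$ is the set of points evaluated so far. In stage $w$ it repeats the following \emph{probe} until the tubes of this stage cover $\X$.
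\begin{enumerate}
\item Pick a point $x$ not yet covered, and compute $v(x)$.
\item Let $\ell'$ be the estimate $\hat\ell$ attached to a tube of the previous stage that contains $x$. In the first stage let $\ell'=1$.
\item Evaluate $f$ at $\Pi(x\pm sv(x))$ for every power of two $s\in[\ell'/C_*,C_*\ell']$.
\item Let $\hat\Gamma(x)$ be the infimum \eqref{e:Gamma} restricted to $a,b\in P\setminus\{x\}$, and let $\hat\ell(x)=w^2/\hat\Gamma(x)$. Add the tube
\[
T(x)=\bigl\{y\in\X:\dist\bigl(y,[x-\tfrac{\hat\ell(x)}{32}v(x),\,x+\tfrac{\hat\ell(x)}{32}v(x)]\bigr)<w\bigr\}.
\]
\end{enumerate}

\begin{lemma}\label{l:stage}
There are constants $C_*$ and $\kappa_0$ such that stage $w$ makes $O(E(w)/w^{d+1})$ probes, each tube $T(x)$ lies in $N_{\kappa_0}(x)$, and $\err(P)\lesssim E(w)$ at the end of the stage.
\end{lemma}

The next lemma lets us compare $\Tube$ with $\OPT$ at the same accuracy $\e$.

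\begin{lemma}\label{l:doubling}
For all $w\in(0,1/2]$ and $M\ge1$, we have $E(w/M)\lesssim E(w)/M$.
\end{lemma}

These three lemmas are proved in Section~\ref{s:missing-alg}.

\begin{proposition}\label{p:alg}
For every $f$ and $\e\le1/(4\sqrt d)$, we have $\sigma(\Tube,f,\e)\lesssim S(f,\e)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:stage} and~\ref{l:doubling}, $\err(P)\le\e$ after some stage $w_*\le w_\e$ with $w_*\asymp w_\e$. By \eqref{e:mono}, $E(w)\le(w/w_*)^2E(w_*)$ for $w\ge w_*$. Each probe costs $O(1)$ evaluations and $d\ge2$, so the total cost is at most a constant times
\[
\sum_{w\ge w_*}\frac{E(w)}{w^{d+1}}\le\frac{E(w_*)}{w_*^2}\sum_{w\ge w_*}\frac1{w^{d-1}}\lesssim\frac{\e}{w_\e^{d+1}},
\]
where $w$ ranges over the stages.
\end{proof}

\section{Characterization of $S(f,\e)$}\label{s:char}

We now show that no sample set, even one chosen with full knowledge of $f$, is much smaller than $S(f,\e)$ in the plane. In higher dimensions it can save at most a square root, up to a logarithm.

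\begin{theorem}\label{t:char}
There is $\e_0>0$, depending only on $d$, such that for every $f$ and $\e\le\e_0$,
\[
\OPT(f,\e)\lesssim S(f,\e)\lesssim
\begin{cases}\OPT(f,\e)\log(1/\e)&\text{if }d=2,\\ \OPT(f,\e)^2\log(1/\e)&\text{if }d\ge3.\end{cases}
\]
\end{theorem}

\begin{proof}
The first inequality follows from Proposition~\ref{p:alg}. For the second, fix a set $P$ of $k$ points. Put $m=k$ if $d=2$, and $m=k^2$ otherwise. We will show that for all $w\le1/2$,
\begin{equation}\label{e:key}
E(w)\le16\,\err(P)+Cm\,w^{d+1}\log(1/w).
\end{equation}
This suffices. By Lemma~\ref{l:doubling}, there is a constant $M$ with $E(Mw_\e)\ge32\e$, and $Mw_\e\le1/2$ if $\e_0$ is small. Applying \eqref{e:key} to $w=Mw_\e$ and an optimal $P$ gives $\e\lesssim m\,w_\e^{d+1}\log(1/\e)$, as claimed.

\emph{Layers.} For each power of two $\gamma$, let $r=w^2/\gamma$ and
\[
Y_\gamma=\{x\in\X:\gamma\le\Gamma_w(x)<2\gamma,\ \gap_P(x)\le\gamma/8\}.
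\]
By \eqref{e:mono}, only $O(\log(1/w))$ layers are non-empty, and these have $r\ge w/3$. Outside the layers, $\Gamma_w\le16\,\gap_P$. So \eqref{e:key} follows once we prove
\begin{equation}\label{e:layer}
\vol(Y_\gamma)\lesssim m\,r\,w^{d-1}.
\end{equation}

\emph{One pair of samples.} Let $x\in Y_\gamma$, and let $(p,q)$ attain the two minima in \eqref{e:gap}. We call it the \emph{pair of $x$}. If both $p$ and $q$ were at distance at least $2r$ from $x$, then $\Gamma_w(x)\le\gamma/8+\gamma/2$, which is false. So $x$ is within $2r$ of $p$ or of $q$. By \eqref{e:excess} and Lemma~\ref{l:ellipse}, $x$ is also within $w$ of a fixed line through $p$ and $q$. The points of $Y_\gamma$ with a given pair therefore have volume $O(rw^{d-1})$. This proves \eqref{e:layer} for $d\ge3$.

From now on $d=2$. We discard the null set of points whose pair is not unique; it lies in finitely many hyperbolas and lines.

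\emph{Conflicts.} For $x\in Y_\gamma$, let
\[
Z(x)=\{x'\in\X:|x'-x|\le4r,\ \min(\rho(x,x'),\rho(x',x))\le\gamma/4\}.
\]
We claim that $\vol(Z(x))\lesssim rw$. Since $\Gamma_w(x)<2\gamma$, there are $a,b$ at distance more than $r/2$ from $x$ with $\rho(a,x)+\rho(x,b)<2\gamma$. Moving them straight towards $x$ does not increase the defects, so we may put both at distance exactly $r/2$.

Suppose that $x'\in Z(x)$ and $\rho(x,x')\le\gamma/4$. By \eqref{e:excess} and Lemma~\ref{l:ellipse}, $x$ is within $3w/2$ of a line through $a$ and $x'$. As $|x'-a|\le9|x-a|$, the point $x'$ is within $14w$ of the line through $a$ and $x$. If instead $\rho(x',x)\le\gamma/4$, the same holds with $b$ in place of $a$. The claim follows.

\emph{Crossings.} Split $Y_\gamma$ into three classes according to the pair $(p,q)$ of $x$:
\[
\text{(I) } |x-q|\ge2r,\qquad\text{(II) } |x-p|\ge2r,\qquad\text{(III) neither}.
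\]
Let $x,x'$ be in the same class, with pairs $(p,q)$ and $(p',q')$. Suppose that $[p,x]$ meets $[x',q']$ at a point $z$. Then
\[
\rho(x',x)\le\rho(x',z)+\rho(z,x)\le\rho(x',q')+\rho(p,x)\le\gamma/4.
\]
We also have $|x-x'|\le4r$. In class III this is the triangle inequality. In class I, if it failed, the choice $(a,b)=(x',q)$ in \eqref{e:Gamma} would give $\Gamma_w(x)\le\gamma/4+\gamma/8+\gamma/2<\gamma$. In class II, the choice $(a,b)=(p',x)$ would likewise give $\Gamma_w(x')<\gamma$. Hence $x'\in Z(x)$ and $x\in Z(x')$.

\emph{A planar graph.} Fix a class and select points from it one at a time. After selecting $x$, delete $Z(x)$ and all points with the same pair as $x$. The process ends because there are finitely many pairs. If it selects $n$ points, the class has area $O(nrw)$.

Form a graph on $P$ with one edge for each selected point $x$, drawn as the path $[p,x]\cup[x,q]$. Consider two edges with no common endpoint. By the previous step, the first segment of one does not meet the second segment of the other.

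Their first segments are disjoint too. Indeed, $p$ is the unique minimizer of $\rho(\cdot,z)$ over $P$ at every $z\in[p,x]$. If another $\tilde p$ had $\rho(\tilde p,z)\le\rho(p,z)$, then $\rho(\tilde p,x)\le\rho(p,z)+\rho(z,x)=\rho(p,x)$, contradicting uniqueness at $x$. The second segments are disjoint for the same reason.

So edges with no common endpoint are disjoint, and a small perturbation into general position keeps them so. By the Hanani--Tutte theorem, the underlying simple graph is planar and has at most $3k$ edges. Each of these comes from at most two ordered pairs, and there are at most $k$ loops. Hence $n\le7k$, which proves \eqref{e:layer}.
\end{proof}

\section{Optimality in the Plane, Impossibility Beyond}\label{s:opt}

Proposition~\ref{p:alg} and Theorem~\ref{t:char} give the positive half of our result.

\begin{theorem}\label{t:upper}
For every $1$-Lipschitz $f$ and $\e\le\e_0$,
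\[
\sigma(\Tube,f,\e)\lesssim\begin{cases}\OPT(f,\e)\log(1/\e)&\text{if }d=2,\\ \OPT(f,\e)^2\log(1/\e)&\text{if }d\ge3.\end{cases}
\]
\end{theorem}

\paragraph{The case $d\ge3$.} Planarity fails in space. The distance to a circle has slope $1$ along every segment from the circle to its axis. Hence $k$ samples on the circle and $k$ on the axis certify about $k^2$ tubes. We show that such samples can be hidden from any algorithm.

\begin{theorem}\label{t:lower}
Let $d\ge3$. For every certified algorithm $A$ and every $\e$ below a constant depending only on $d$, there is a $1$-Lipschitz function $g$ with
\[
\OPT(g,\e)\lesssim\e^{-\frac{d-2}2}\log^{\frac d2}(1/\e)
\qquad\text{and}\qquad
\sigma(A,g,\e)\gtrsim\frac{\e^{-\frac{d-2}2-\frac{d-2}{2d-2}}}{\log^{\frac{d-2}2}(1/\e)} .
\]
\end{theorem}

The circle and its axis only take care of a cone. The rest of the cube must be certified just as cheaply, and this is the purpose of the next lemma, proved in Section~\ref{s:missing-lower}.

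We work on the cube $\X=[-1,1]^2\times[0,2]^{d-2}$; rescaling it only changes constants. Write $x=(y,z,y')\in\R^2\times\R\times\R^{d-3}$ and $j=d-2$. For small $w$, put $h=w^{3/4}$, $s_0=1-h$, $c_0=-\sqrt{1+s_0^2}$, and
\[
K=\{x\in\X:|y|\le s_0(1-z)\},\qquad \Sigma=\{x\in\X:|y|=s_0,\ z=0\}.
\]
The set $\Sigma$ has dimension $j$. Let $D(x)$ be the distance from $x$ to $\Sigma$, and let $\pi(x)$ be a nearest point. In cylindrical coordinates one checks that for $\xi\in\Sigma$,
\begin{equation}\label{e:cyl}
|x-\xi|^2-D(x)^2\lesssim|\pi(x)-\xi|^2,\quad\text{and the reverse bound holds if }|y|\ge1/4.
\end{equation}

\begin{lemma}\label{l:cheap}
There are a $1$-Lipschitz function $f$ on $\X$ and a finite set $P_0$ such that:
\begin{itemize}
\item[(i)] $f=c_0+D$ on $K$, and $c_0-(1-c)D\le f\le c_0+D$ on $\X$;
\item[(ii)] $|P_0|\lesssim w^{-j}\log(1/w)$, and each point of $P_0$ either has $y=0$ and lies in $K$, or lies outside $K$ and has $D\ge h/2$;
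\item[(iii)] if $H\subset\Sigma$ is finite and every point of $\Sigma$ is within $w$ of $H$, then $\err(P_0\cup H)\le C_1w^2\log(1/w)$, where $C_1$ depends only on $d$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Choose a small $w$ with $C_1w^2\log(1/w)=\e$, and take $f$ and $P_0$ from Lemma~\ref{l:cheap}. The defect $\rho$ always refers to $f$. Let
\[
B=\{x\in K:1/4\le D(x)\le1/2,\ z\le D(x)/2\},\qquad\delta=\frac{4\e}{\vol(B)}\asymp\e,\qquad\eta=\e^{1/(j+1)}.
\]
As $\e\to0$, both $\delta/\eta$ and $\delta/h$ tend to $0$. On $B$ we have $|y|\ge1/4$, and $(\pi,D,z/D)$ are bi-Lipschitz coordinates.

\emph{Step 1: the perturbations.} For finite $H\subset\Sigma$, define
\[
\varphi=\min\bigl\{f+2\delta,\ \max(f,\,c_0+2\eta-D)\bigr\},\qquad g_H=\min\{\varphi,\ U_{P_0\cup H}\},
\]
where $U_{P_0\cup H}$ is the upper envelope of $f$. The function $g_H$ is $1$-Lipschitz and $g_H\ge f$. It equals $f$ on $P_0\cup H$ and on $B$. If $H$ is as in (iii) and $|H|\lesssim w^{-j}$, then
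\[
\OPT(g_H,\e)\le|P_0\cup H|\lesssim w^{-j}\log(1/w),
\]
which is the first bound of the theorem.

Say that $p$ \emph{sees} $\xi\in\Sigma$ if $c_0+|p-\xi|<\varphi(p)$. The value $g_H(p)$ depends on $H$ only through the points of $H$ that $p$ sees. Suppose that $p$ sees $\xi$. Since $f(p)\le c_0+|p-\xi|$, we get $|p-\xi|<2\eta$. By (i) we also get $|p-\xi|<D(p)+2\delta$. Then \eqref{e:cyl} gives $|\pi(p)-\xi|\lesssim\sqrt{\delta\eta}$.

\emph{Step 2: the adversary.} Partition $\Sigma$ into $O(w^{-j})$ patches of diameter at most $w$. Place
\[
J\asymp\bigl(w/\sqrt{\delta\eta}\bigr)^j\asymp\bigl(\eta\log(1/\e)\bigr)^{-j/2}
\]
\emph{candidates} in each patch. By Step 1, they can be spaced so that no point sees two candidates.

Run $A$ for $n$ evaluations, starting with $H=\varnothing$. When a query sees the last unseen candidate of a patch, add that candidate to $H$. Then answer the query with $g_H$. At the end, add to $H$ one unseen candidate from each remaining patch, and set $g=g_H$. All answers agree with $g$. The set $H$ has one point per patch, and at most $n/J$ of its points have been seen.

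\emph{Step 3: points with small defect towards $B$.} Let $x\in B$ and $\rho(p,x)\le\delta$.

First suppose $p\in K$, and put $\xi=\pi(p)$. By (i), $|\xi-p|+|p-x|\le D(x)+\delta\le|x-\xi|+\delta$. From \eqref{e:cyl} and Lemma~\ref{l:ellipse} we obtain
\begin{equation}\label{e:served}
|\pi(x)-\xi|\lesssim\sqrt\delta,\qquad\Bigl|\frac{x-\xi}{|x-\xi|}-\frac{p-\xi}{D(p)}\Bigr|^2\le\frac{2\delta}{D(p)}\quad\text{if }D(p)>0 .
\end{equation}
The first unit vector has $z$-coordinate at most $1/2$. If $p$ lies on the lateral surface $\{|y|=s_0(1-z)\}$, the second has $z$-coordinate at least $1/\sqrt2$, and so $D(p)\lesssim\delta$.

Now suppose $p\notin K$. The segment $[p,x]$ enters $K$ at a point $p'$ of the lateral surface, and $\rho(p,p')+\rho(p',x)\le\delta$. Hence $D(p')\lesssim\delta$. By (i),
\[
|p-p'|\le\delta+f(p')-f(p)\le\delta+D(p')+(1-c)D(p)\le C\delta+(1-c)|p-p'|.
\]
Therefore $D(p)\lesssim\delta$ whenever $p\notin K$.

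In particular $p\notin P_0$. By (ii), the points of $P_0$ outside $K$ have $D\ge h/2$, and those in $K$ have $D\ge s_0>D(x)+\delta$.

\emph{Step 4: the certificate is too weak.} Say that a query $p$ \emph{serves} $x\in B$ if $g(p)+|x-p|\le f(x)+\delta$. In that case $\rho(p,x)\le\delta$ and $g(p)<f(p)+2\delta$. Also, $g(p)$ is not of the form $f(p_0)+|p-p_0|$ with $p_0\in P_0$, since this would give $\rho(p_0,x)\le\delta$. Two cases remain.
\begin{itemize}
\item $g(p)=c_0+|p-\xi|$ for a point $\xi\in H$ that $p$ sees. Then $|x-\xi|\le D(x)+\delta$, so $|\pi(x)-\xi|\lesssim\sqrt\delta$. For each $\xi$, such points $x$ have volume $O(\delta^{j/2})$.
\item $g(p)\ge c_0+2\eta-D(p)$. As $|x-p|\ge D(x)-D(p)$, this forces $D(p)\ge\eta/2$. By Step 3, $p\in K$ and \eqref{e:served} holds. It confines $\pi(x)$ to a ball of radius $O(\sqrt\delta)$, and $z/D(x)$ to an interval of length $O(\sqrt{\delta/\eta})$. For each $p$, such points $x$ have volume $O(\delta^{j/2}\sqrt{\delta/\eta})$.
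\end{itemize}
The served part of $B$ thus has volume $O\bigl(n\delta^{j/2}(1/J+\sqrt{\delta/\eta})\bigr)$. This is at most $\vol(B)/2$ as long as
\[
n\le c\,\delta^{-j/2}\min\bigl\{J,\sqrt{\eta/\delta}\bigr\}\asymp\e^{-\frac j2-\frac j{2j+2}}\log^{-j/2}(1/\e).
\]
At every other point of $B$, the upper envelope of the answers exceeds $g$ by more than $\delta$. So every interval output by $A$ up to time $n$ has length at least $\delta\,\vol(B)/2>\e$.
\end{proof}

For $d=3$, Theorem~\ref{t:lower} gives $\OPT\le\e^{-1/2}$ and $\sigma\ge\e^{-3/4}$, up to logarithms. Since $S\gtrsim1/\e$ for every function in that dimension, it also shows that the square in Theorem~\ref{t:char} is needed for $d=3$.

\section{Conclusions and Open Problems}

\textbf{Contributions.} A deterministic algorithm for Lipschitz integration on the cube can be within a polylogarithmic factor of $\OPT$ on every instance if and only if $d\le2$. The case $d=1$ is due to \cite{BDK}. In every dimension $d\ge2$, our algorithm uses at most the square of $\OPT$, times a logarithm.

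\textbf{Limitations and open problems.} We have not found the exact loss for $d\ge3$. For $d=3$, the best possible exponent of $\OPT$ lies between $3/2$ and $2$. We do not know whether the logarithm is necessary in the plane, as it is on the line. Our bounds count evaluations only and use the Euclidean norm. Finally, we do not treat randomized algorithms that may err with small probability. Their benchmark is different, and that version of the question remains open for $d\ge2$.

\appendix
\begin{center}\Large\bf Supplementary Material\end{center}

\section{Useful Results from Geometry}

We use two published theorems.
\begin{itemize}
\item \emph{Hanani--Tutte} \cite{Tut}. If a graph has a drawing in the plane in which any two edges without a common endpoint cross an even number of times, then it is planar.
\item \emph{Apollonian packings.} Take a curvilinear triangle bounded by three mutually tangent circles, and repeatedly inscribe a disk in each gap. The disks cover the triangle up to a null set \cite{KS}. Their radii satisfy $\sum_ir_i^t<\infty$ for every $t>1.314534$ \cite{Boyd}, and in particular for $t=4/3$. One side may be straight, since all these triangles are M\"obius equivalent.
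\end{itemize}

\begin{lemma}\label{l:ellipse}
Let $|a-x|+|x-b|\le|a-b|+\delta$, and let $e$ be a unit vector with $b-a=|b-a|e$. Then $|x-a|-e\cdot(x-a)\le\delta$, and $x$ is within $\sqrt{2\delta|x-a|}$ of the line $a+\R e$.
\end{lemma}

\begin{proof}
Put $t=e\cdot(x-a)$. Then $|x-b|\ge|a-b|-t$, which gives the first claim. The squared distance to the line is $(|x-a|-t)(|x-a|+t)$.
\end{proof}

\begin{lemma}\label{l:caps}
Project a face of a three-dimensional cube radially onto the unit sphere around the center of the cube. Up to a null set, the image is a union of spherical caps with disjoint interiors. One of them is the inscribed cap, and their angular radii satisfy $\sum_i\alpha_i^{4/3}<\infty$.
\end{lemma}

\begin{proof}
Removing the inscribed cap leaves four corner regions. For each of them, project stereographically from the antipode of its corner. This map preserves circles and is bi-Lipschitz on the image of the face. The two sides become rays from the origin, and the inscribed cap becomes a disk tangent to both.

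Homothetic copies of this disk form a chain of tangent disks that shrinks geometrically to the origin. The remaining gaps are homothetic copies of two curvilinear triangles, with the same geometric ratios. Fill each gap with its Apollonian packing and sum the geometric series.
\end{proof}

\section{Missing Proofs of Section~\ref{s:alg}}\label{s:missing-alg}

Recall from \eqref{e:mono} that $\ell_w\ge w/3$. Hence $\vol(N_\kappa(x))\lesssim\ell_w(x)w^{d-1}$ for fixed $\kappa$.

\paragraph{Proof of Lemma~\ref{l:local}.}
If $\ell<4w$, take any unit vector $u$; the first property is then clear. Otherwise put $r=\ell/2$ and $\gamma=2\Gamma_w(x)=w^2/r\le r/4$. By \eqref{e:Gamma}, after moving the two points towards $x$, there are $a_0,b_0\in\X$ at distance $r$ from $x$ with $\rho(a_0,x)+\rho(x,b_0)\le\gamma$.

Let $\bar x$ be their midpoint, $\lambda=|b_0-a_0|/2$, and $u=(b_0-a_0)/(2\lambda)$. By \eqref{e:excess}, $r-\gamma/2\le\lambda\le r$. The vector $x-\bar x$ is orthogonal to $u$, and $|x-\bar x|^2=r^2-\lambda^2\le w^2$. Since $\bar x+tu\in\X$ for $|t|\le\ell/4$, the first property holds.

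Let $y=x+tu+z\in\X$ with $z\perp u$ and $|t|\le\ell/4$. Then $\lambda+t\ge3r/8$, so
\[
|y-a_0|\le\lambda+t+\frac{|z+x-\bar x|^2}{2(\lambda+t)}\le r+t+C\,\frac{w^2+|z|^2}{\ell}.
\]
Moreover $f(y)\le f(a_0)+|y-a_0|$ and $f(a_0)\le f(x)-r+\gamma$. Combining this with the symmetric bound from $b_0$ gives
\begin{equation}\label{e:affine}
|f(y)-f(x)-t|\lesssim(w^2+|z|^2)/\ell .
\end{equation}

Now let $y\in N_\kappa(x)$. If $\ell<256(\kappa+1)w$, all the points involved are within $O(w)$ of $x$, and $\Gamma_w(x)\asymp w$. In this case (a), (b) and the bound $\ell_w(y)\gtrsim\ell$ are immediate.

Suppose that $\ell\ge256(\kappa+1)w$. In (a), the vectors $y-a$ and $b-y$ have components at least $\ell/64$ along $u$, and $O(w)$ across it. So $|y-a|+|b-y|\le u\cdot(b-a)+O(w^2/\ell)$. By \eqref{e:affine}, $f(b)-f(a)\ge u\cdot(b-a)-O(w^2/\ell)$. This proves (a). Applying \eqref{e:affine} to $y$ and $y\pm we_i$ proves (b). By the first property, points $a,b$ as in (a) exist. Using them in \eqref{e:Gamma} gives $\Gamma_w(y)\lesssim\Gamma_w(x)$, that is, $\ell_w(y)\gtrsim\ell$.

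It remains to prove $\ell_w(y)\lesssim\ell$, and we may assume $\ell_w(y)\ge\ell$. By (b), both $u(x)$ and $u(y)$ are within $O(w/\ell)$ of $v(y)$. Since $y=x+tu(x)+O(w)$ with $|t|\le\ell/32$, we get $x=y-tu(y)+O(w)$. Thus $x\in N_{\kappa'}(y)$ for some $\kappa'$ depending only on $d$ and $\kappa$. The bound already proved then gives $\ell\gtrsim\ell_w(y)$. \qed

\paragraph{Proof of Lemma~\ref{l:stage}.}
Consider a probe at $x$, and write $\ell=\ell_w(x)$, $u=u(x)$ and $v=v(x)$. By Lemma~\ref{l:local}(b), we can fix $\kappa_0\ge1$ such that $w+\ell|v-u|/8\le\kappa_0w$ always holds. Since $\hat\Gamma\ge\Gamma_w$, we have $\hat\ell(x)\le\ell$, and so $T(x)\subset N_{\kappa_0}(x)$.

\emph{Accuracy of a probe.} Suppose the probe uses some $s\in[\ell/16,\ell/8]$. The projection $\Pi$ is non-expansive and $\dist(x\pm su,\X)\le w$. Hence $\Pi(x\pm sv)$ is within $\kappa_0w$ of $x\pm su$. By Lemma~\ref{l:local}(a),
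\begin{equation}\label{e:probe}
\gap_P\lesssim w^2/\ell\quad\text{on }N_{\kappa_0}(x),\qquad\text{and}\qquad\hat\ell(x)\asymp\ell .
\end{equation}
For the second claim, if $\ell\ge32\kappa_0w$, the two new points are at distance at least $\ell/32$ from $x$. Otherwise we use $\hat\Gamma(x)\le3w$, obtained from $a=b=x\pm we_1$. The constants in \eqref{e:probe} do not depend on $C_*$.

Such an $s$ is always used if $C_*$ is large enough, by induction on the stages. In the first stage $\ell\asymp1$. Later, $x$ lies in the tube of a probe $x'$ of the previous stage. By \eqref{e:probe}, Lemma~\ref{l:local}(c) and \eqref{e:mono},
\[
\ell'\asymp\ell_{2w}(x')\asymp\ell_{2w}(x)\asymp\ell_w(x).
\]

\emph{Number of probes.} For a small constant $\theta\le1/32$, call \emph{core} of $x$ the set of points of $\X$ within $\theta w$ of $[x-\theta\ell u,x+\theta\ell u]$. It lies in $N_1(x)$.

Suppose that the cores of $x$ and of a later probe $x'$ of the same stage share a point $y$. By Lemma~\ref{l:local}, $\ell_w(x')\asymp\ell$, and $u(x)$, $u(x')$, $v(x)$ are all within $O(w/\ell)$ of $v(y)$. Hence $x'=x+tv(x)+O(\theta w)$ with $|t|\lesssim\theta\hat\ell(x)$. For $\theta$ small enough this puts $x'$ in $T(x)$, which is impossible. So the cores are disjoint.

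Each core has volume $\gtrsim\ell w^{d-1}$. To see this, take $b\in\X$ within $w$ of $x+\ell u/4$. The core contains all points of $\X$ within $\theta w/2$ of the segment $[x,x+\theta(b-x)/2]\subset\X$. There are $\gtrsim\ell/w$ disjoint balls of radius $\theta w/2$ centered on this segment, and each has at least a fraction $2^{-d}$ of its volume in $\X$.

By Lemma~\ref{l:local}(c), the integral of $\Gamma_w$ over each core is therefore $\gtrsim w^{d+1}$. So the number $n$ of probes satisfies $nw^{d+1}\lesssim E(w)$. Finally, the tubes cover $\X$, and \eqref{e:probe} gives $\err(P)\lesssim nw^{d+1}\lesssim E(w)$. \qed

\paragraph{Proof of Lemma~\ref{l:doubling}.}
By \eqref{e:mono}, we may assume that $w$ is a power of two and $M\ge2$. By Lemma~\ref{l:stage}, $\X$ is covered by $O(E(w)/w^{d+1})$ convex sets $N=N_{\kappa_0}(x)$. It suffices to show that $\int_N\Gamma_{w/M}\lesssim w^{d+1}/M$ for each of them.

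Write $\ell=\ell_w(x)$ and $u=u(x)$. If $\ell<256(\kappa_0+1)w$, the bound follows from $\Gamma_{w/M}\le3w/M$. Otherwise take $a,b\in\X$ within $w$ of $x-\ell u/8$ and $x+\ell u/8$. Put $y^-=y+(a-y)/M$ and $y^+=y+(b-y)/M$. For $y\in N$, these are points of $\X$ at distance $\gtrsim\ell/M$ from $y$. Thus
\[
\Gamma_{w/M}(y)\le\rho(y^-,y)+\rho(y,y^+)+\frac{Cw^2}{M\ell}.
\]
The last term integrates to $O(w^{d+1}/M)$ over $N$.

Let $W$ be the convex hull of $N$ and $a$, so that $\vol(W)\lesssim\ell w^{d-1}$. Let $\psi=\rho(a,\cdot)$. This function is non-negative and non-decreasing along rays from $a$. So Lemma~\ref{l:local}(a) gives $\psi\lesssim w^2/\ell$ on $W$. The map $y\mapsto y^-$ is a homothety of ratio $1-1/M$, and it sends $W$ onto a subset $W'$ of $W$. Since $\rho(y^-,y)=\psi(y)-\psi(y^-)\ge0$,
\[
\int_N\rho(y^-,y)\,\mathrm dy\le\int_W\psi-(1-1/M)^{-d}\int_{W'}\psi\le\int_{W\setminus W'}\psi\lesssim\frac{\vol(W)}M\cdot\frac{w^2}{\ell}\lesssim\frac{w^{d+1}}M .
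\]
The term $\rho(y,y^+)$ is handled in the same way, using $\rho(\cdot,b)$. \qed

\section{Missing Proofs of Section~\ref{s:opt}}\label{s:missing-lower}

\paragraph{Proof of Lemma~\ref{l:cheap}.}
We build the function on $\X_3=[-1,1]^2\times[0,2]$ and extend it independently of $y'$. Samples in $\X_3$ are multiplied by a grid of mesh $w$ in the variable $y'$. This adds $O(w^2/|x-p|)$ to the defect between $x$ and a sample $p$. So the gap in dimension $d$ is $O(\min(1,G))$, where
\[
G(x)=\min_{p,q}\Bigl\{\rho(p,x)+\rho(x,q)+\frac{w^2}{|x-p|}+\frac{w^2}{|x-q|}\Bigr\}
\]
and $p,q$ range over the samples in $\X_3$. We start from $f_0(x)=-|x-o|$, where $o=(0,0,1)$ is the center of $\X_3$. We then modify $f_0$ inside circular cones with apex $o$.

\emph{Step 1: a right cone.} For $h\lesssim s\lesssim1$, let $K_s=\{(y,z):0\le z\le1,\ |y|\le s(1-z)\}$. On $K_s$, let $F_s$ be the distance to the base circle, minus $\sqrt{1+s^2}$. This function is $1$-Lipschitz and equals $f_0$ on the lateral surface.

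Put $m=\lceil s^{4/3}/w\rceil\asymp s^{4/3}/w$. Sample $m$ equally spaced points of the base circle. Also sample the points of the axis at heights $\min(1,s\sinh(i/m))$ for $i=0,1,\dots$. This makes $O(m\log(1/w))$ samples.

A point $x=(y,z)\in K_s$ with $y\ne0$ and $z>0$ lies on a segment $[p,q]$. Here $p$ is the point of the circle nearest to $x$, and $q$ is on the axis. Let $p'$ be the circle sample nearest to $p$, and let $q'$ be the first axis sample at or above $q$. Put $\omega=s/(|y|z)$. Then
\[
|x-p'|\ge|x-p|\ge z\ge1/\omega,\qquad|x-q'|\ge|x-q|=\frac{|y|}s|p-q|\ge1/\omega .
\]
We have $|x-p'|^2-|x-p|^2\lesssim(s/m)^2$. Hence $\rho(p',x)=|x-p'|-|x-p|\lesssim(s/m)^2\omega$.

If $q$ has height $s\sinh\tau$, the angle at $p$ between $q$ and $q'$ is at most $1/(m\cosh\tau)=s/(m|p-q|)$. So $x$ is within $s/m$ of the segment $[p,q']$. Its projection on this segment is at distance at least $|x-q|$ from $q'$. Therefore
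\[
\rho(x,q')=|x-p|+|x-q'|-|p-q'|\le\Bigl(\frac sm\Bigr)^2\Bigl(\frac1{|x-p|}+\frac1{|x-q|}\Bigr)\le2\Bigl(\frac sm\Bigr)^2\omega .
\]
Altogether $G\lesssim\lambda\omega$ with $\lambda=w^2s^{-2/3}$. The slab $z\le\lambda$ has volume $O(s^2\lambda)$, and $\int_{|y|\le s}s\,\mathrm dy/|y|=2\pi s^2$. It follows that
\begin{equation}\label{e:cone}
\int_{K_s}\min(1,G)\lesssim s^2\lambda\log(1/w)=s^{4/3}w^2\log(1/w).
\end{equation}

\emph{Step 2: an oblique cone.} Consider a circular cone with apex $o$, unit axis $\nu$ and half-angle $\alpha\ge h$. Suppose that its intersection $K'$ with $\X_3$ has an elliptic base inside one face, say $\{z=0\}$. On its lateral surface, $f_0(x)=-\nu\cdot(x-o)/\cos\alpha$.

View graphs as subsets of $\R^3\times\R$, with coordinates $(x,\tau)$. The graph of $f_0$ over the boundary of the ellipse lies in a plane $\{z=0,\ \tau=\beta\cdot y+\text{const}\}$. If $\nu$ makes an angle $\vartheta$ with the vertical, then $|\beta|=\sin\vartheta/\cos\alpha$. Since $\vartheta+\alpha\le\arcsin\sqrt{2/3}$, we get $|\beta|\le\sqrt{2/3}$.

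Let $\Lambda$ be the Lorentz boost of velocity $\beta$ in the variables $(y,\tau)$. This linear map and its inverse have norms bounded by an absolute constant. It fixes $z$ and the point $(o,0)$. It preserves the form $|x|^2-\tau^2$ and the cone $\{\tau\ge|x|\}$. It makes $\tau$ constant on the above plane.

Hence $\Lambda$ sends the graph over the boundary of the ellipse to a circle $\{|y|=s,\ z=0,\ \tau=-\sqrt{1+s^2}\}$. By linearity, it sends the graph of $f_0$ over the lateral surface of $K'$ to the graph of $F_s$ over the lateral surface of $K_s$.

The inequality $|\Delta\tau|\le|\Delta x|$ between increments is invariant under $\Lambda$. So $\Lambda^{-1}$ sends the whole graph of $F_s$ to the graph of a $1$-Lipschitz function. The induced map on $K_s$ is bi-Lipschitz with absolute constants and preserves $z$. It sends the boundary of each horizontal disk of $K_s$ onto the boundary of the corresponding section of $K'$. By the Jordan curve theorem its image is $K'$, and $s\asymp\alpha$.

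Finally, $\rho(a,b)/\sqrt2$ is the Euclidean distance from $(b-a,f(b)-f(a))$ to the cone $\{\tau\ge|x|\}$. So defects change only by bounded factors. We have obtained a $1$-Lipschitz function on $K'$ that equals $f_0$ on the lateral surface. Together with the images of the samples, it satisfies \eqref{e:cone} with $s\asymp\alpha$.

\emph{Step 3: filling the cube.} Apply Lemma~\ref{l:caps} to the six faces, and keep the finitely many cones with $\alpha_i\ge h$. The inscribed cone of the face $\{z=0\}$ is $K_1$; replace it by the smaller cone $K_{s_0}$. Define $f$ by Steps 1 and 2 in these cones, and by $f=f_0$ elsewhere. The pieces agree on the lateral surfaces, so $f$ is $1$-Lipschitz.

Since $\sum_i\alpha_i^{4/3}<\infty$, the cones use $O(w^{-1}\log(1/w))$ samples in total. They contribute $O(w^2\log(1/w))$ to $\int\min(1,G)$.

Let $R$ be the part of the faces outside the interiors of the bases of these cones. Its area is $O(h+\sum_{\alpha_i<h}\alpha_i^2)=O(h^{2/3})$. Its $h$-neighborhood in the faces adds an area $O(h\sum_{\alpha_i\ge h}\alpha_i)=O(h^{2/3})$.

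On each face, sample a maximal $h$-separated subset of $R$, avoiding the open unit disk in the face $\{z=0\}$. This takes $O(h^{-4/3})=O(1/w)$ points. Each $p\in R$ is within $2h$ of such a sample $p'$ on the same face. The point $o$ is already a sample.

A point $x$ outside the cones lies on a segment $[p,o]$ with $p\in R$. Then $\rho(x,o)=0$, and
\[
\rho(p',x)=|x-p'|+|x-o|-|p'-o|\le\frac{|p-p'|^2}{2|x-p|}.
\]
If $x$ is at distance $t$ from the face of $p$, this gives $G(x)\lesssim h^2/t+w^2/(1-t)$. For each $t$, such points fill an area $O(h^{2/3})$. They therefore contribute $O(h^{8/3}\log(1/w))=O(w^2\log(1/w))$.

\emph{Step 4: conclusion.} Let $P_0$ consist of all the samples except those on the base circle of $K_{s_0}$, multiplied by the grid in $y'$. Then $|P_0|\lesssim w^{-(d-2)}\log(1/w)$. Apart from the axis samples of $K_{s_0}$, these points satisfy $y\ne0$ or $z>1$, and $|y|+z\ge1$. So they lie outside $K$, at distance at least $h/\sqrt2$ from $\Sigma$. This proves (ii).

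If $H$ is as in (iii) and $x\in K$, then \eqref{e:cyl} gives some $\xi\in H$ with $\rho(\xi,x)=|x-\xi|-D(x)\lesssim w^2/z$. So $H$ does the work of the omitted circle samples in \eqref{e:cone}. This proves (iii).

In (i), the identity on $K$ holds by construction, and the upper bound holds because $f=c_0$ on $\Sigma$. For the lower bound, take $x\in\X_3$ and let $\xi=\pi(x)$, so that $|\xi-o|=|c_0|$. The vector $x-\xi$ has a non-negative $z$-coordinate. Hence $(\xi-o)\cdot(x-\xi)\le s_0D\le|c_0|D/\sqrt2$, and
\[
|x-o|^2\le(|c_0|+D)^2-(2-\sqrt2)\,|c_0|D .
\]
Since $|c_0|\ge1$ and $D\le4$, this gives $|x-o|\le|c_0|+(1-c)D$ for an absolute constant $c>0$. As $f(x)\ge f(o)-|x-o|$ and $f(o)=0$, the lower bound follows. \qed

\end{document}
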